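\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title{Rees algebras and $p_g$-ideals via a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuma, Watanabe and Yoshida characterized the $p_g$-ideals of a two-dimensional excellent normal local domain by their reductions, by their Rees algebras, and by their normal Hilbert polynomials. We give a short proof of their theorem from one exact sequence, the restriction to a general curve. It yields a module of finite length, and each condition in the theorem amounts to the vanishing of this module.
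\end{abstract}
\maketitle

\section{Introduction}

Lipman's theory of rational surface singularities \cite{Li1} shows that integrally closed $\m$-primary ideals in such rings behave very well: their powers remain integrally closed, and their reduction numbers are at most one. Consequently their Rees algebras are normal and Cohen-Macaulay.

Okuma, Watanabe and Yoshida \cite{OWY1} found a class of ideals with the same behavior in an arbitrary normal surface singularity $(A,\m)$. Suppose that an integrally closed $\m$-primary ideal $I$ becomes invertible on a resolution $X\to\Spec A$. The length of $H^1(X,I\cO_X)$ never exceeds the geometric genus $p_g(A)$, and they call $I$ a $p_g$-ideal when the two are equal. In \cite{OWY2} they translated this condition into ring theory.

The aim of this note is to simplify the proof of that result, which reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{OWY2}}; see Corollaries \ref{c:red}, \ref{c:e2}, \ref{c:Rees}]\label{Main}
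Let $(A,\m)$ be an excellent normal local domain of dimension two with infinite residue field. For an $\m$-primary ideal $I$ with a minimal reduction $Q$, the following are equivalent.
\begin{enumerate}
\item $I$ is a $p_g$-ideal.
\item $I^2=QI$, and all powers of $I$ are integrally closed.
\item $\cR(I)=A[It]$ is a Cohen-Macaulay normal domain.
\item $I$ is integrally closed and $\bar e_2(I)=0$.
\end{enumerate}
\end{thm}

This covers the setting of \cite{OWY2}, where $A$ contains an algebraically closed field. The requirement $I=\ol I$ in (4) is omitted from Theorem 1.1 of the arXiv version of \cite{OWY2}, although it is assumed in Theorem 3.2 there. It is necessary, since $\bar e_2(I)$ depends only on $\ol I$. For example, $I=(x^2,y^2)\subset k[[x,y]]$ has $\bar e_2(I)=0$ and is not integrally closed.

The original proof combines the theory of sums of $p_g$-cycles \cite{OWY1}, Kato's Riemann-Roch formula \cite{Ka}, and the Cohen-Macaulay criteria of Valabrega--Valla \cite{VV} and Goto--Shimoda \cite{GS}. A later treatment \cite[Theorem 3.1]{ORWY} uses a Koszul sequence on $X$ and Kato's formula, and quotes the algebraic equivalences from Goto--Nishida \cite{GN}. We use none of these results. We write $Q=(a,b)$ with $a$ general, and let $\Spec B\subset X$ be the strict transform of the curve $a=0$. The images $B_n$ of $b^{-n}\ol{I^n}$ in $B$ form an increasing chain, and we show that each of (1)--(4) says that $I=\ol I$ and $B_1=B$. Besides the existence of a resolution, only textbook facts are needed.

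Several ingredients have earlier sources. Multiplication by a general section is used in \cite[Lemma 3.1]{OWY2} to see that the length of $H^1(X,I^n\cO_X)$ does not increase with $n$. The ring $B$ is a one-dimensional blowing-up of the kind studied by Northcott \cite{No} and Lipman \cite{Li2}. The relation between $\bar e_2$ and reductions goes back to Rees \cite{Re} and Huneke \cite{Hun}; see also Itoh \cite{It}, and Morales \cite{Mo} for the geometric side. Dividing a Rees algebra by $at$ and separating the part of degree zero is a familiar device; see for instance \cite[Section 5]{MV}. Our contribution is to keep track of the chain $(B_n)$ itself, and to identify $\bigoplus_{n\ge1}B/B_n$ with the local cohomology module that obstructs the Cohen-Macaulay property.

The note is arranged as follows. Section 2 constructs the chain and proves $(1)\Leftrightarrow(2)$. Section 3 computes the normal Hilbert function, which gives $(1)\Leftrightarrow(4)$. Section 4 proves $(1)\Leftrightarrow(3)$, and also recovers the criterion of \cite[Theorem 4.1]{OWY2} for the extended Rees algebra.

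\section{Basic results}

From now on $A$, $I$ and $Q$ are as in Theorem \ref{Main}, and $\ell$ denotes length over $A$. Put $F_n=\ol{I^n}$ for $n\ge1$ and $F_n=A$ for $n\le0$. For the standard facts on integral closures and reductions used below, see \cite{HS}.

Fix any resolution of singularities $f\colon X\to\Spec A$ on which the ideal sheaf $\cL=I\cO_X$ is invertible. One exists because excellent surfaces, such as the blowing-up of $I$, can be resolved \cite{Li3}. The zero set of $\cL$ is $E=f^{-1}(\m)$, with irreducible components $E_1,\dots,E_r$, and $f$ is an isomorphism outside $E$. Hence the numbers
\[
q_n=\ell(H^1(X,\cL^n))\qquad(n\in\mathbb Z)
\]
are finite. By definition, $q_0=p_g(A)$. We also have
\[
H^0(X,\cL^n)=F_n\qquad(n\in\mathbb Z).
\]
For $n\ge0$ this is the usual description of the integral closure on a normal model. For $n<0$ it holds because $H^0(X\setminus E,\cO_X)=A$, by normality of $A$.

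\begin{defn}[\cite{OWY1}]
The ideal $I$ is a \emph{$p_g$-ideal} if $I=\ol I$ and $q_1=q_0$ for some such resolution $X$.
\end{defn}

Our $X$ is arbitrary, so Corollary \ref{c:red} will show that ``some'' can be replaced by ``every''.

Next we construct the curve. As $A/\m$ is infinite, $Q$ has two generators $a,b$. They generate $\cL$, because $Q$ is a reduction of $I$ and $\cL$ is invertible. If $\lambda,\mu\in A$ have distinct residues, then $Q=(a+\lambda b,a+\mu b)$, so one of these two elements generates $\cL$ at the generic point of a given $E_i$. Thus each $E_i$ excludes at most one residue class of $\lambda$. After replacing $a$ by a suitable $a+\lambda b$, we may assume that $a$ generates $\cL$ at the generic point of every $E_i$.

Let $C\subset X$ be the divisor defined by the invertible ideal $a\cL^{-1}$. It contains no $E_i$, so $C\to\Spec A$ is proper with finite fibers, hence finite. Write $C=\Spec B$.

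Since $a\cL^{-1}+b\cL^{-1}=\cO_X$, the element $b$ generates $\cL$ at every point of $C$. In particular, the zero set of $b$ on $C$ is $C\cap E$. A divisor on the regular scheme $X$ has no embedded points, and no generic point of $C$ lies on $E$. Therefore \emph{$b$ is a nonzerodivisor on $B$, and $B/bB$ has finite length}.

For $n\ge0$, the rule $x\mapsto(x/b^n)|_C$ gives an exact sequence
\[
0\to\cL^{n-1}\xrightarrow{\ a\ }\cL^n\to\cO_C\to0 .
\]
As $C$ is affine, its cohomology sequence is
\begin{equation}\label{e:key}
0\to F_{n-1}\xrightarrow{\ a\ }F_n\xrightarrow{\ \rho_n\ }B
\to H^1(X,\cL^{n-1})\to H^1(X,\cL^n)\to0 .
\end{equation}
We put
\[
B_n=\rho_n(F_n),\qquad d_n=\ell(B/B_n),\qquad D=\bigoplus_{n\ge1}(B/B_n)t^n .
\]

\begin{lem}\label{l:chain}
The following hold for all $n\ge0$.
\begin{enumerate}
\item $\ker\rho_n=aF_{n-1}$ and $d_n=q_{n-1}-q_n$.
\item $B_n\subset B_{n+1}$ and $B_{n+1}/B_n\cong F_{n+1}/QF_n$.
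\end{enumerate}
Moreover $\ell(D)\le p_g(A)$. In particular, $B_n=B$ for $n\gg0$.
\end{lem}

\begin{proof}
Assertion (1) is read off from \eqref{e:key}. Since $\rho_{n+1}(bx)=\rho_n(x)$ for $x\in F_n$, we have $B_n=\rho_{n+1}(bF_n)\subset B_{n+1}$. By (1), the inverse image of $B_n$ under $\rho_{n+1}$ is $bF_n+aF_n=QF_n$. This proves (2). Finally, $d_1+\dots+d_n=q_0-q_n\le q_0$ for all $n$.
\end{proof}

\begin{cor}\label{c:red}
Each of the conditions $(1)$ and $(2)$ of Theorem $\ref{Main}$ is equivalent to
\[
I=\ol I\quad\text{and}\quad D=0 .
\]
\end{cor}

\begin{proof}
By Lemma \ref{l:chain}, $q_1=q_0$ means that $B_1=B$, while
\begin{equation}\label{e:red}
F_{n+1}=QF_n\quad\text{for all }n\ge1
\end{equation}
means that $B_1=B_2=\cdots$. The chain $(B_n)$ increases to $B$, so each of these is equivalent to $D=0$.

It remains to compare \eqref{e:red} with (2). Clearly (2) implies $I=\ol I$ and \eqref{e:red}. Conversely, these two statements give $F_n=Q^{n-1}I\subset I^n\subset F_n$ for all $n\ge1$, which is (2).
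\end{proof}

\section{The normal Hilbert polynomial}

The normal Hilbert coefficients $\bar e_i(I)$ are defined by the equality
\[
\ell(A/F_n)=\bar e_0(I)\binom{n+1}{2}-\bar e_1(I)\,n+\bar e_2(I)\qquad(n\gg0).
\]
The chain $(B_n)$ determines the left-hand side for every $n$.

\begin{thm}\label{t:HP}
Let $e=\ell(B/bB)$. For all $n\ge0$,
\[
\ell(A/F_n)=e\binom{n+1}{2}-d_0\,n+(d_1+\dots+d_n).
\]
Hence $\bar e_0(I)=e$, $\bar e_1(I)=d_0$ and $\bar e_2(I)=\ell(D)$.
\end{thm}

\begin{proof}
Let $n\ge1$. The surjection $\rho_0\colon A\to B_0$ has kernel $aA$, and its restriction to $F_n$ is $b^n\rho_n$. Thus $\rho_0(F_n)=b^nB_n$. Since $b$ is a nonzerodivisor on $B$, we also get
\begin{equation}\label{e:cap}
F_n\cap aA=\ker\rho_n=aF_{n-1}.
\end{equation}
So the sequence
\[
0\to A/F_{n-1}\xrightarrow{\ a\ }A/F_n\to B_0/b^nB_n\to0
\]
is exact. Its last term has length
\[
\ell(B/b^nB)+\ell(b^nB/b^nB_n)-\ell(B/B_0)=ne+d_n-d_0 .
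\]
Summing over $n$ gives the formula.
\end{proof}

Together with Corollary \ref{c:red}, the equality $\bar e_2(I)=\ell(D)$ yields the following.

\begin{cor}\label{c:e2}
Conditions $(1)$ and $(4)$ of Theorem $\ref{Main}$ are equivalent.\qed
\end{cor}

\begin{rem}
The case $n=1$ of Theorem \ref{t:HP} reads
\[
\bar e_1(I)=\bar e_0(I)-\ell(A/\ol I)+p_g(A)-q_1 .
\]
Also, the $d_n$ do not increase and $\sum_{n\ge1}d_n\le p_g(A)$, so $d_n=0$ for $n>p_g(A)$. Hence, for $n\ge p_g(A)$, the function $\ell(A/F_n)$ agrees with its polynomial and $\bar e_2(I)=p_g(A)-q_n$. These facts were obtained in \cite[Theorem 3.2]{OWY2} from the Riemann-Roch formula.
\end{rem}

\begin{exam}[{cf.\ \cite[Example 3.6]{OWY2}}]
Let $A=k[[x,y,z]]/(x^m+y^m+z^m)$, where $k$ is algebraically closed and $m\ge2$ is invertible in $k$. Take $I=\m$, $a=z$ and $b=x$, and let $X$ be the blowing-up of $\m$. Then $F_n=\m^n$ and $B=k[[x]][s]/(s^m+1)$, where $s=y/x$. The $k[[x]]$-module $B_n$ has the basis
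\[
x^{\max(j-n,\,0)}s^j\qquad(0\le j<m).
\]
Hence $d_n=\binom{m-n}{2}$ for $n\le m$, and $d_n=0$ for $n>m$. We get $\bar e_0(\m)=m$, $\bar e_1(\m)=\binom m2$ and $\bar e_2(\m)=\binom m3$. So $\m$ is a $p_g$-ideal exactly when $m=2$.
\end{exam}

\section{The Rees algebra}

Since $A$ is normal, the normalization of $\cR(I)$ is
\[
\ol\cR=\bigoplus_{n\ge0}F_nt^n .
\]
By Lemma \ref{l:chain}, $F_{n+1}=QF_n$ for $n\gg0$, so $\ol\cR$ is a finite $A[Qt]$-module. Thus it is a Noetherian domain, and its homogeneous maximal ideal $\M=\m+\ol\cR_+$ has height three. As for any graded ring over a local ring, the Cohen-Macaulay property can be tested at $\M$ \cite[Exercise 2.1.27]{BH}.

\begin{thm}\label{t:Rees}
Let $S=\ol\cR/at\ol\cR$. Then
\[
H^0_\M(S)=0\quad\text{and}\quad H^1_\M(S)\cong D .
\]
In particular, $\ol\cR$ is Cohen-Macaulay if and only if $D=0$.
\end{thm}

\begin{proof}
The rule $xt^n\mapsto\rho_n(x)t^n$ defines a ring homomorphism $\ol\cR\to B[t]$, which sends $b$ to $b$ and $bt$ to $t$. By Lemma \ref{l:chain}(1), it identifies $S_+=\bigoplus_{n\ge1}(F_n/aF_{n-1})t^n$ with $\bigoplus_{n\ge1}B_nt^n$. So there are exact sequences of $\ol\cR$-modules
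\[
0\to S_+\to S\to A\to0,\qquad 0\to S_+\to tB[t]\to D\to0 .
\]
The functors $H^0_\M$ and $H^1_\M$ vanish on $A$, which is normal of dimension two. They also vanish on $tB[t]$, on which $b,bt\in\M$ is a regular sequence. Since $D$ has finite length, we obtain
\[
H^0_\M(S)\cong H^0_\M(S_+)=0,\qquad H^1_\M(S)\cong H^1_\M(S_+)\cong H^0_\M(D)=D .
\]
Thus the two-dimensional ring $S_\M$ is Cohen-Macaulay if and only if $D=0$. As $at$ is a nonzerodivisor on $\ol\cR$, the same is true of $\ol\cR_\M$.
\end{proof}

\begin{cor}\label{c:Rees}
Conditions $(1)$ and $(3)$ of Theorem $\ref{Main}$ are equivalent.
\end{cor}

\begin{proof}
If (1) holds, then $D=0$ and $\cR(I)=\ol\cR$ by Corollary \ref{c:red}, so (3) follows from Theorem \ref{t:Rees}. If (3) holds, then $\cR(I)=\ol\cR$ by normality, so $I=\ol I$, and $D=0$ by Theorem \ref{t:Rees}. Now Corollary \ref{c:red} gives (1).
\end{proof}

This completes the proof of Theorem \ref{Main}.

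There is one further equivalent condition in \cite[Theorem 4.1]{OWY2}, and the same chain accounts for it. Put $\cR'(I)=A[It,t^{-1}]$ and $G=\cR'(I)/t^{-1}\cR'(I)$. The classes $a^*,b^*\in I/I^2$ of $a,b$ form a system of parameters of $G$. If $G$ is Cohen-Macaulay with $a$-invariant $\mathrm a(G)$, then the top degree of $G/(a^*,b^*)$ is $\mathrm a(G)+2$; see \cite[Section 3.6]{BH}.

\begin{cor}
The ideal $I$ is a $p_g$-ideal if and only if $\cR'(I)$ is a Cohen-Macaulay normal domain and $\mathrm a(G)<0$.
\end{cor}

\begin{proof}
The ring $\cR'(I)$ is normal exactly when $I^n=F_n$ for all $n\ge1$. Both conditions imply this, so we assume it. Recall also that $\cR'(I)$ is Cohen-Macaulay if and only if $G$ is.

If $G$ is Cohen-Macaulay and $\mathrm a(G)<0$, then $G/(a^*,b^*)$ vanishes in degree two. That is, $I^2=QI+I^3$, and so $I^2=QI$ by Nakayama's lemma. Hence $I$ is a $p_g$-ideal.

Conversely, suppose that $D=0$. By \eqref{e:cap}, $a^*$ is a nonzerodivisor on $G$. The map $\rho_n$ identifies the degree $n$ part of $G/a^*G$ with $B_n/bB_{n+1}$. Multiplication by $b^*$ then becomes the sequence of inclusions
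\[
B_0/bB\subset B/bB=B/bB=\cdots .
\]
So $a^*,b^*$ is a regular sequence on $G$, and $G/(a^*,b^*)$ is concentrated in degrees at most one. Therefore $G$ is Cohen-Macaulay and $\mathrm a(G)<0$.
\end{proof}

\end{document}
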